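\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{|||#1|||}
\renewcommand{\Re}{\mathrm{Re}\,}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\phase}{phase}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\avg}{avg}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\title{Ptychographic phase retrieval by alternating projections, without initialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

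\begin{document}
\maketitle

\begin{abstract}
In ptychography and in spectrogram inversion, each phaseless measurement depends only on a small patch of the unknown object. We show that alternating projections become globally convergent for such problems when they are run on $r$ coupled copies, or modes, of the object. The required $r$ depends on the conditioning of the problem at the scale of one patch, and not on the number of patches. The relaxed iteration converges to the solution from almost every starting point, and a slightly perturbed iteration approaches it in expected polynomial time from every starting point. For an object with $n$ pixels scanned by a single random probe, $n\,\mathrm{polylog}(n)$ Fourier measurements and $\mathrm{polylog}(n)$ modes suffice. A bounded number of modes suffices for a class of deterministic windows, and for $O(n)$ local Gaussian measurements. With one mode, global convergence fails on long periodic objects, however many measurements are taken.
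\end{abstract}

\section{Introduction}

Phase retrieval is the problem of recovering $x\in\C^n$, up to a global phase, from the moduli $b=|Ax|$ of $m$ linear measurements. In practice it is mostly solved by the alternating projections method of \citet{gs} and its descendants. The theory of non-convex methods is now well developed when every row of $A$ is random and involves all the coordinates of $x$.

Many instruments are not of this kind. In \emph{ptychography}, a small probe $g$ is moved over a large object, and a diffraction pattern is recorded at each position $p$:
\[
b_{p,\omega}=\Big|\sum_q g_q\,x_{p+q}\,e^{-i\omega\cdot q}\Big|.
\]
In audio processing, the same data form the spectrogram of $x$, and alternating projections are known as the algorithm of \citet{gl}. These measurements are \emph{local}. They hardly change when $x$ is multiplied by a slowly varying phase, so the conditioning of the problem deteriorates as the object grows \citep{imp}.

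For dense Gaussian matrices, \citet{wald} proved that alternating projections succeed with $m=O(n)$ after a spectral initialization. She asked whether an initialization step is needed, one motivation being that none is available for some of the sensing vectors met in applications. She conjectured that a random start is enough in the Gaussian case, and \citet{zhang} proved this for $m$ of order $n^{3/2}$, up to logarithms. Other methods have been shown to work without initialization for Gaussian matrices \citep{sqw,csx}. Another line of work enlarges the search space from vectors to matrices with a few columns. This removes spurious local minima for dense random measurements \citep{mcrae1,mcrae2} and for coded diffraction patterns \citep{cjwx}. All these results concern globally well-conditioned problems.

For local measurements, the guarantees known for alternating projections are convergence to the set of stagnation points, and convergence to the solution from a sufficiently close start \citep{mtw,cf}. There are also direct methods, which first compute a band of $xx^*$ by solving a linear system \citep{ivw,ps}. They need at least as many measurements as the band has entries. A related construction is used as an initialization by \citet{beb}. Two questions thus remain open for local measurements:
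\begin{itemize}
\item Do alternating projections converge from almost any start, if there are enough measurements?
\item If they do not, is there a simple variant that does?
\end{itemize}

We answer the second question positively. The variant replaces the current estimate by $r$ estimates, called \emph{modes}, and constrains the sum of their intensities. This form of the modulus constraint is used in mixed-state ptychography to model incoherence \citep{tm}. Here we apply it to data that come from a single mode.

\begin{thm*}[Informal, see Corollary \ref{cor:global} and Theorem \ref{thm:models}]
Let $x$ be a bounded object with $n$ pixels, in any fixed dimension, with no dark region at the scale of the probe. Let the probe have independent uniform phases, and let each pixel be illuminated about $L\geq C\log^{28}n$ times, so that $m=O(nL)$. With probability at least $1-1/n$, the following holds for every $r\geq C\log^{10}n$. From almost every starting point, relaxed alternating projections with $r$ modes converge to
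\[
(w_1x,\dots,w_rx),\qquad\text{for some unit vector }w\in\C^r.
\]
\end{thm*}

The scan does not have to be regular, and the probe may cover a vanishing fraction of the object. To our knowledge, this is the first global recovery guarantee for a projection algorithm in ptychography. It follows from a deterministic statement.

\begin{thm*}[Informal, see Corollary \ref{cor:global} and Theorem \ref{thm:time}]
Suppose that local measurements determine each patch of $x$, up to its own phase, with stability constant $K$ in the sense of Equation \eqref{eq:stable}. Then $r=O(K)$ modes suffice, whatever the number of patches. With noisy data, the final residual is at most twice the noise. If a small random perturbation is added at each step, the expected number of iterations is polynomial, from every starting point.
\end{thm*}

The constant $K$ does not depend on $n$ for spectrograms with unit hop and a suitable window, nor for $O(n)$ local Gaussian measurements. On the other hand, the answer to the first question is negative.

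\begin{thm*}[Informal, see Theorem \ref{thm:one}]
On a long periodic domain, alternating projections with one mode fail from an open set of starting points, however large $m/n$ is.
\end{thm*}

These results have limits. The probe is known, and the exponents, which we have not optimized, are far from practical values. The almost-everywhere statement requires a relaxation parameter $h<1$, which may be arbitrarily close to $1$. We also do not address the conjecture of \citet{wald} itself, which concerns one mode and dense matrices.

\medskip

Our proof borrows its test directions, in a complex form, from synchronization on spheres, where a bounded dimension removes spurious minima on every connected graph \citep{mtg,mb}. There, the energy is a sum of pairwise terms with non-negative weights. The energy of alternating projections has no such sign structure. The main new step, Lemma \ref{lem:product}, shows that it still obeys a product rule: taking the tensor square of the phase errors multiplies it by at most $O(K)$. We prove this by gluing local approximations, and the gluing error is of second order, which makes the number of patches irrelevant. The stability estimate for random probes uses a certificate of the PhaseLift type \citep{cl,cls}, with new concentration bounds, because shifts of one probe are not independent. The study of the iterates follows the strategies of \citet{lee} and \citet{jin}, with additional arguments at the points where the algorithm is discontinuous.

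\medskip

Section \ref{s:setup} defines the problem and the algorithm. Section \ref{s:several} proves global convergence under the stability assumption, and Section \ref{s:models} verifies this assumption in three models. Section \ref{s:one} treats the case of one mode. The technical proofs are in the appendices.

\subsection{Notations}

Scalar products are antilinear in their first argument. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\op{\cdot}$ for the operator norm and $\|\cdot\|_*$ for the nuclear norm. We set $\phase(z)=z/|z|$, with $\phase(0)=1$.

A matrix $X$ with $r$ columns is viewed as the family of its rows $X_k\in\C^r$, and $|X|$ is the vector of their norms $|X_k|$. For $w\in\C^r$, the matrix $xw$ has rows $x_kw$. If $U$ is a set of pixels, $x_U$ is the restriction of $x$ to $U$, $\|x\|_U=\|x_U\|$, and $H_U$ is the principal submatrix of a square matrix $H$. The constants implicit in $\lesssim$ and $O(\cdot)$ depend only on the parameters $d$ and $\Lambda$ defined below.

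\section{Problem setup}\label{s:setup}

\subsection{Phase retrieval from local measurements}

The pixels form the torus $G=\prod_{j=1}^d\Z/(aJ_j\Z)$, with integers $a\geq1$ and $J_j\geq 8$, and $n=|G|$. We tile $G$ by \emph{blocks}, which are the translates of $\{0,\dots,a-1\}^d$ by $a\Z^d$. A block $B$ has a \emph{cell} $B^\circ$ and a \emph{neighborhood} $B^+$:
\[
B^\circ=B+a\{1,2\}^d,\qquad B^+=B+a\{0,1,2,3\}^d.
\]
We write $B'\sim B$ if $B'$ is a translate of $B$ by an element of $a\{-1,0,1\}^d$. The cells of these blocks cover $B^+$, are contained in it, and each share a block with $B^\circ$.

We fix $\Lambda\geq2$. Throughout the article, $A\in\C^{m\times G}$ is injective and has no zero row. Its rows are partitioned into submatrices $A_B$, where $A_B$ involves only the pixels of $B^+$. We assume that, for every block,
\begin{equation}\label{eq:local}
\op{A_B}^2\leq\Lambda,\qquad \Lambda^{-1}\leq\|x\|_B^2\leq1.
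\end{equation}
We set $y=Ax$. The data are a vector $b\in(\R^+)^m$, and $\eta=\|b-|y|\,\|$ is the noise level.

For $X\in\C^{G\times r}$, we define
\[
H=XX^*-xx^*,\qquad \delta_B=\|H_{B^\circ}\|_*,\qquad \ell_0(X)=\|\,|AX|-|y|\,\|^2.
\]
Let $\psi(u)=\min(u,u^2)$ and $K\geq1$. We say that $(A,x)$ is \emph{$K$-stable} if
\begin{equation}\label{eq:stable}
\sum_B\psi(\delta_B)\leq K\,\ell_0(X)\qquad\text{for all }r\geq1\text{ and }X\in\C^{G\times r}.
\end{equation}
The left-hand side does not compare the phases of distant pixels. For this reason $K$ can stay bounded when the global conditioning does not. We will often use that $\psi$ is increasing, that $\psi(cu)\leq\max(c,c^2)\psi(u)$, and that $\psi(u_1+\dots+u_k)\leq k^2\sum_j\psi(u_j)$.

In ptychography, the probe $g$ is defined on $Q=\{0,\dots,3a-1\}^d$, with $|g_q|\leq1$. The scan is a set $\cP\subset G$ which has between $L$ and $\Lambda L$ points in each block. For $p\in\cP$ and $\omega\in\Omega=\frac{\pi}{3a}\{0,\dots,6a-1\}^d$, we set
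\begin{equation}\label{eq:ptycho}
\hat v(p,\omega)=\sum_{q\in Q}g_qv_{p+q}e^{-i\omega\cdot q},\qquad (Av)_{p,\omega}=\frac{\hat v(p,\omega)}{\sqrt{L|\Omega|}}.
\end{equation}
The submatrix $A_B$ gathers the positions $p\in B$, for which $B^\circ\subset p+Q\subset B^+$. By Parseval's identity, $\op{A_B}^2\leq\Lambda$ and $A^*A$ is diagonal. Moreover, $m\leq6^d\Lambda Ln$.

We consider three models.
\begin{itemize}
\item[(P)] \emph{Random probe.} The matrix is given by \eqref{eq:ptycho}, and the $g_q$ are independent and uniform on the unit circle. The scan and the object are fixed, and $|x_k|\leq a^{-d/2}$ for all $k$.
\item[(W)] \emph{Deterministic window.} The matrix is given by \eqref{eq:ptycho}, with $\cP=G$ and $L=a^d$. We extend $g$ by zero and assume that $\sum_qg_{q+\tau}\overline{g_q}e^{i\theta\cdot q}\neq0$ for all $\theta\in\R^d$ and $|\tau|_\infty<2a$. An example is $g_q=\zeta^{q_1+\dots+q_d}$ with $0<\zeta<1$, as in \citep{ivw}.
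\item[(G)] \emph{Gaussian patches.} Here $A_Bv=m_0^{-1/2}\Gamma v_{B^\circ}$, where $\Gamma$ is one $m_0\times(2a)^d$ matrix with independent standard complex Gaussian entries, used for all blocks.
\end{itemize}

\subsection{Alternating projections}

Let $P=AA^\dag$ be the orthogonal projection onto the range of $A$, applied column by column. Let $\cH=\{AX:X\in\C^{G\times r}\}$, which we regard as a real Euclidean space. Projecting $Y$ onto $\{W:|W|=b\}$ and then onto $\cH$ gives
\[
T(Y)=PW,\qquad W_i=b_i\frac{Y_i}{|Y_i|}.
\]
When $Y_i=0$, a fixed unit vector replaces $Y_i/|Y_i|$. For a relaxation parameter $h\in(0,1]$, the algorithm is
\begin{equation}\label{eq:algo}
Y^{t+1}=(1-h)Y^t+hT(Y^t),\qquad X^t=A^\dag Y^t.
\end{equation}
The classical method is the case $r=h=1$. For the measurements \eqref{eq:ptycho}, one step costs $O(rm\log n)$ operations.

We define
\[
\Phi(Y)=\sum_ib_i|Y_i|,\qquad f(Y)=\tfrac12\|\,|Y|-b\|^2=\tfrac12\|Y\|^2-\Phi(Y)+\tfrac12\|b\|^2.
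\]
These functions are smooth on $\cU=\{Y\in\cH:Y_i\neq0\text{ whenever }b_i>0\}$, which is open and has full measure. On $\cU$, we have $T=\nabla\Phi$ and $\nabla f(Y)=Y-T(Y)$. We denote by $\lambda(Y)$ the largest eigenvalue of the positive semidefinite operator $DT(Y)$.

\begin{prop}\label{prop:basic}
For all $Y,Y'\in\cH$, we have $\Re\scal{T(Y')-T(Y)}{Y'-Y}\geq0$ and
\begin{equation}\label{eq:descent}
f(Y')\leq f(Y)+\Re\scal{Y-T(Y)}{Y'-Y}+\tfrac12\|Y'-Y\|^2.
\end{equation}
Let $Y\in\cU$, and let $U\in\C^{m\times r}$ satisfy $\Re\scal{Y_i}{U_i}=0$ for all $i$, with $U_i=0$ if $b_i=0$. Then
\begin{equation}\label{eq:test}
\|PU\|^2\leq\lambda(Y)\sum_{i:\,b_i>0}\frac{|Y_i|}{b_i}|U_i|^2.
\end{equation}
In particular, $\lambda(Y)\geq b_iP_{ii}/|Y_i|$ whenever $b_i>0$.
\end{prop}

\begin{proof}
The first two claims hold because $T(Y)$ is a subgradient of the convex function $\Phi$ on $\cH$. Let $\Pi_i$ be the projection of $\C^r\simeq\R^{2r}$ onto the real orthogonal complement of $Y_i$. For $V\in\cH$,
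\[
\Re\scal{V}{DT(Y)V}=\sum_{i:\,b_i>0}\frac{b_i}{|Y_i|}|\Pi_iV_i|^2.
\]
For $V=PU$ we have $\|V\|^2=\sum_i\Re\scal{\Pi_iV_i}{U_i}$, and the Cauchy--Schwarz inequality gives \eqref{eq:test}. The last claim is the case where $U$ has one non-zero row.
\end{proof}

\section{Alternating projections with several modes}\label{s:several}

\subsection{Instability of stagnation points}

The next theorem implies that a fixed point in $\cU$ is unstable unless its residual is at most $2\eta$.

\begin{thm}\label{thm:unstable}
There exists $C_0=C_0(d,\Lambda)$ such that, if $(A,x)$ is $K$-stable and $r\geq C_0K$, then every $Y\in\cU$ satisfies
\begin{equation}\label{eq:unstable}
(\lambda(Y)-1)\,\Phi(Y)\geq f(Y)-2\eta^2-\|Y\|\,\|\nabla f(Y)\|.
\end{equation}
\end{thm}

We first describe an arbitrary $X\in\C^{G\times r}$ on each neighborhood. For a set of pixels $U$ with $x_U\neq0$, we define
\[
\Delta_U=\min_{|w|=1}\|X-xw\|_U^2,\qquad \pi_U=\Tr H_U-\frac{x_U^*H_Ux_U}{\|x\|_U^2}.
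\]
We also set $D_B=\sum_{B'\sim B}\delta_{B'}$. The following lemma is proved in Paragraph \ref{ss:structure}.

\begin{lem}\label{lem:structure}
We have $\pi_U\geq0$ and $\Delta_U\leq2\pi_U+|\Tr H_U|\leq3\|H_U\|_*$. Let $w_B$ attain the minimum in $\Delta_{B^+}$. On $B^+$, set $E=X-xw_B$ and $v_k=\scal{w_B}{E_k}$. Then $H=xv^*+vx^*+EE^*$ on $B^+\times B^+$, and
\[
\|E\|^2\lesssim\sum_{B'\sim B}\Delta_{B'^\circ}\lesssim D_B,\qquad \|v\|^2\lesssim\psi(D_B),\qquad\|H_{B^+}\|_*\lesssim D_B.
\]
\end{lem}

For $Y=AX$, we define the phase errors $s_i=\overline{\phase(y_i)}\,Y_i/|Y_i|$, which are unit vectors of $\C^r$. They satisfy $|y_is_i-Y_i|=|\,|y_i|-|Y_i|\,|$. The matrix with rows $y_is_i$ is therefore within squared distance $\ell_0(X)$ of the range of $A$. The key fact is that a similar bound holds for $s_i\otimes s_i$.

\begin{lem}\label{lem:product}
Let $ys\otimes s\in\C^{m\times r^2}$ have rows $y_is_i\otimes s_i$. If $(A,x)$ is $K$-stable, then
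\[
\|(I-P)(ys\otimes s)\|^2\lesssim K\ell_0(X).
\]
\end{lem}

\begin{proof}
For a unit vector $w$, we define $Z^w\in\C^{G\times r^2}$ by
\[
Z^w_k=X_k\otimes w+w\otimes X_k-x_kw\otimes w.
\]
Let $Z$ be equal to $Z^{w_B}$ on each block $B$. We show that $AZ$ is close to $ys\otimes s$.

Fix $B$, write $w=w_B$, and take $E$ and $v$ from Lemma \ref{lem:structure}. For a row $i$ of $A_B$,
\[
y_is_i\otimes s_i-(AZ^w)_i=y_i(s_i-w)\otimes(s_i-w)+(y_is_i-Y_i)\otimes w+w\otimes(y_is_i-Y_i).
\]
Let $\varrho_i=|y_is_i-Y_i|$. Since $\scal{w}{Y_i}-y_i=(A_Bv)_i$,
\[
|y_i|\,|s_i-w|^2=2|y_i|(1-\Re\scal{w}{s_i})\leq2|y_i-\scal{w}{y_is_i}|\leq2|(A_Bv)_i|+2\varrho_i.
\]
Summing over the rows of $A_B$, we obtain
\begin{equation}\label{eq:inside}
\sum_i|y_is_i\otimes s_i-(AZ^w)_i|^2\lesssim\psi(D_B)+\sum_i\varrho_i^2.
\end{equation}

We now compare $Z$ and $Z^w$ on a block $B'\subset B^+$. Let $z=w_{B'}-w$. Both $xw$ and $xw_{B'}$ approximate $X$ on $B'$, so \eqref{eq:local} gives $|z|^2\lesssim\min(1,D_B+D_{B'})$. When we substitute $X=xw+E$, the terms of first order in $(E,z)$ cancel:
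\[
Z_k-Z_k^w=E_k\otimes z+z\otimes E_k-x_kz\otimes z,\qquad k\in B'.
\]
Hence $\|Z-Z^w\|_{B'}^2\lesssim\psi(D_B+D_{B'})$, and
\begin{equation}\label{eq:glue}
\|A_B(Z-Z^w)\|^2\lesssim\sum_{B'\subset B^+}\psi(D_B+D_{B'}).
\end{equation}
We add \eqref{eq:inside} and \eqref{eq:glue} over all blocks. Each $\delta_B$ occurs a bounded number of times, so
\[
\|ys\otimes s-AZ\|^2\lesssim\ell_0(X)+\sum_B\psi(\delta_B)\leq2K\ell_0(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Write $Y=AX$ and $\tilde y_i=b_i\phase(y_i)$, so that $\|\tilde y-y\|=\eta$. For $u\in\C^r$, we set
\[
U^u_i=\tilde y_i\big(u-\scal{u}{s_i}s_i\big).
\]
We have $\Re\scal{Y_i}{U_i^u}=b_i|Y_i|\,\Re(\scal{s_i}{u}-\scal{u}{s_i})=0$, so \eqref{eq:test} applies. The first term of $U^u$ is linear in $u$ and the second is antilinear. When we sum \eqref{eq:test} over $u\in\{e_1,ie_1,\dots,e_r,ie_r\}$, the cross terms therefore cancel, and we get
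\begin{equation}\label{eq:sum}
r\|P\tilde y\|^2+\|P(\tilde ys\otimes s)\|^2\leq(r+1)\lambda(Y)\Phi(Y).
\end{equation}

Let $K'\geq1$, with $K'\lesssim K$, be such that the bound of Lemma \ref{lem:product} reads $K'\ell_0(X)$. Since $\ell_0(X)\leq4f(Y)+2\eta^2$,
\[
\|P\tilde y\|^2\geq\|b\|^2-\eta^2,\qquad\|P(\tilde ys\otimes s)\|^2\geq\|b\|^2-2\eta^2-2K'(4f(Y)+2\eta^2).
\]
If $r+1\geq8K'$, Equation \eqref{eq:sum} thus gives
\[
\lambda(Y)\Phi(Y)\geq\|b\|^2-f(Y)-2\eta^2.
\]
Finally, $\Re\scal{Y}{\nabla f(Y)}=\|Y\|^2-\Phi(Y)$, so that
\[
\Phi(Y)=\|b\|^2-2f(Y)+\Re\scal{Y}{\nabla f(Y)}.
\]
Subtracting this identity from the previous inequality proves \eqref{eq:unstable}.
\end{proof}

\subsection{Global convergence}

The next lemma, proved in Paragraph \ref{ss:avoid}, does not use locality or stability.

\begin{lem}\label{lem:avoid}
Let $0<h<1$. For almost every $Y^0\in\cH$, the sequence \eqref{eq:algo} converges to a point $Y\in\cU$ such that $\nabla f(Y)=0$ and $\lambda(Y)\leq1$.
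\end{lem}

\begin{cor}\label{cor:global}
Let $(A,x)$ be $K$-stable, $r\geq C_0K$ and $0<h<1$. For almost every $X^0\in\C^{G\times r}$, the iterates $X^t$ converge to a matrix $X$ such that
\[
\|\,|AX|-b\|\leq2\eta,\qquad\sum_B\psi(\delta_B)\leq9K\eta^2.
\]
If $b=|Ax|$, then $X=xw$ for some unit vector $w\in\C^r$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:avoid} and Theorem \ref{thm:unstable}, the limit satisfies $f(AX)\leq2\eta^2$. Hence $\ell_0(X)\leq9\eta^2$, and \eqref{eq:stable} gives the second inequality. If $\eta=0$, Lemma \ref{lem:structure} shows that $X$ has the form $xw$ on each cell. Two cells that share a block have the same $w$, because $x$ is not zero on this block. So $w$ is the same for all cells.
\end{proof}

\subsection{Complexity}

To bound the number of iterations, we take $h=1$ and add a perturbation:
\begin{equation}\label{eq:noisy}
Y^{t+1}=T(Y^t+\sigma\xi^t),
\end{equation}
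where the $\xi^t$ are independent standard Gaussian vectors of $\cH$. The following theorem is proved in Paragraph \ref{ss:time}.

\begin{thm}\label{thm:time}
There is an absolute constant $C$ with the following property. Let $(A,x)$ be $K$-stable, $r\geq C_0K$, $Y^0\in\cH$ and $0<\epsilon\leq1$. Set
\[
N=2+2nr+\|b\|+\|Y^0\|+\epsilon^{-1}+\max_{i:\,b_i>0}(b_iP_{ii})^{-1}.
\]
If $0<\sigma\leq N^{-C}$, the first time at which \eqref{eq:noisy} satisfies $f(Y^t)\leq2\eta^2+\epsilon$ has expectation at most $N^C\sigma^{-2}$.
\end{thm}

Small entries of $b$ cause no difficulty: setting to zero those below a threshold $\theta$ increases $\eta$ by at most $\theta\sqrt m$. In model (P), we also have $P_{ii}\gtrsim1/L$.

A small residual implies a small error. If $K\ell_0(X)\leq1$, then $\Delta_{B^\circ}\leq3(K\ell_0(X))^{1/2}$ for all $B$. Comparing the minimizers along chains of at most $n$ cells gives
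\[
\min_{|w|=1}\|X-xw\|\lesssim n^{3/2}(K\ell_0(X))^{1/4}.
\]
With exact data, a suitable $\sigma$ thus yields any inverse polynomial precision in expected polynomial time.

\section{Stability of the three models}\label{s:models}

\subsection{Main result}

\begin{thm}\label{thm:models}
There exist $C,c>0$, depending only on $d$ and $\Lambda$, such that the following holds for objects satisfying \eqref{eq:local}.
\begin{enumerate}
\item In model (P), if $L\geq C\log^{28}n$, then $(A,x)$ is $C\log^{10}n$-stable with probability at least $1-1/n$.
\item In model (W), $(A,x)$ is $K$-stable for every $x$, where $K$ depends only on $d$, $\Lambda$ and the window.
\item In model (G), if $m_0\geq C(2a)^d$, then, with probability at least $1-Ce^{-cm_0}$, $(A,x)$ is $C$-stable for every $x$.
\end{enumerate}
\end{thm}

The third statement allows $m=O(n)$. The first one also shows that, in model (P), $xx^*$ is the only positive semidefinite matrix compatible with the data.

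\subsection{Proof of Theorem \ref{thm:models}}

Fix $X$ and let $Y=AX$. With sums over the rows of $A_B$, we define
\[
\mu_B=\sum_i\big||Y_i|^2-|y_i|^2\big|,\qquad\ell_B=\sum_i(|Y_i|-|y_i|)^2.
\]
By the Cauchy--Schwarz inequality, and because $\psi(u+u')\leq2u+4u'^2$,
\begin{equation}\label{eq:mu}
\mu_B\lesssim\ell_B+\sqrt{\ell_B},\qquad\sum_B\psi(\mu_B)\lesssim\ell_0(X).
\end{equation}

\paragraph{Model (G).}
We use the stability theorem of \citet{cl}. It states that, with the announced probability, for every vector $z$ and all intensities $|\Gamma z|^2+e$, a positive semidefinite minimizer of the $\ell^1$ misfit is within Frobenius distance $C\|e\|_1/m_0$ of $zz^*$. We apply it to $z=x_{B^\circ}$ and to the intensities produced by $X_{B^\circ}$. This gives $\|H_{B^\circ}\|\lesssim\mu_B$.

We may also assume that $\op{m_0^{-1}\Gamma^*\Gamma-I}\leq1/2$. Then $A$ satisfies our standing assumptions, and $\Tr H_{B^\circ}\leq\mu_B+\delta_B/2$. As $H_{B^\circ}$ has at most one negative eigenvalue, $\delta_B\leq\Tr H_{B^\circ}+2\|H_{B^\circ}\|$. Hence $\delta_B\lesssim\mu_B$, and \eqref{eq:mu} concludes.

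\paragraph{Model (W).}
For a Hermitian matrix $M$, we set
\[
\hat M(p,\omega)=\sum_{q,q'\in Q}g_q\overline{g_{q'}}M_{p+q,p+q'}e^{-i\omega\cdot(q-q')},
\]
so that $\hat H=|\hat X|^2-|\hat x|^2$. The Fourier coefficient of $\hat H(p,\cdot)$ of index $\tau$ is $\sum_qg_{q+\tau}\overline{g_q}H_{p+q+\tau,p+q}$. As a function of $p$, this is a convolution of the $\tau$-th diagonal of $H$. For $|\tau|_\infty<2a$, its symbol is a trigonometric polynomial with no zero. Its inverse is thus the convolution with the periodization of a fixed element of $\ell^1(\Z^d)$.

It follows that $\delta_B\leq\sum_{B'}\kappa_{BB'}\mu_{B'}$, where the non-negative matrix $\kappa$ has row and column sums bounded in terms of the window. Such a matrix is bounded on $\ell^1$ and $\ell^2$. We conclude with the first inequality in \eqref{eq:mu} and with $\psi(u+u')\leq2u+4u'^2$.

\paragraph{Model (P).}
Since $L\leq n$, we can assume that $n$ is large by increasing $C$. We abbreviate the restriction to $p+Q$ by the subscript $(p)$, and set $c_p=\|x_{(p)}\|^{-2}$, which is of order $1$. For a function $\phi(p,\omega)$, we write
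\[
[\phi]_B=\frac1L\sum_{p\in\cP\cap B}\avg_{\omega\in\Omega}\phi(p,\omega).
\]
Then $\mu_B=[\,|\hat H|\,]_B$ and $\avg_\omega\hat H(p,\omega)=\Tr H_{(p)}$. We need two lemmas, proved in Paragraphs \ref{ss:moments} and \ref{ss:spread}. Sums over $p$ run over $\cP\cap B$.

\begin{lem}\label{lem:moments}
With probability at least $1-n^{-2}$, for every block $B$, every Hermitian matrix $M$ and every vector $v$ on $B^+$,
\begin{align}
\big[c_p|\hat x|^2\hat M\big]_B&=\frac1L\sum_p\big(\Tr M_{(p)}+c_px_{(p)}^*M_{(p)}x_{(p)}\big)+O\Big(\frac{\|M\|_*}{\log^5n}\Big),\label{eq:mom1}\\
\big[c_p\overline{\hat x}^{\,2}\hat v^2\big]_B&=\frac2L\sum_pc_p\scal{x_{(p)}}{v_{(p)}}^2+O\Big(\frac{\|v\|^2}{\log^5n}\Big).\label{eq:mom2}
\end{align}
\end{lem}

\begin{lem}\label{lem:spread}
With probability at least $1-n^{-2}$, we have $\max|\hat x|^2\lesssim\log n$ and, for every block $B$ and every vector $v$ on $B^+$,
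\[
\big[\,|\hat v|^2\,1_{|\hat v|>\|v\|\log^3n}\big]_B\lesssim\frac{\|v\|^2}{\log^2n}.
\]
\end{lem}

Assume that both events hold. Fix $B$, and take $E$ and $v$ from Lemma \ref{lem:structure}.

We first bound $E$. By \eqref{eq:mom1},
\[
\frac1L\sum_p\pi_{p+Q}=\big[(2-c_p|\hat x|^2)\hat H\big]_B+O\Big(\frac{D_B}{\log^5n}\Big)\lesssim\mu_B\log n+\frac{D_B}{\log^5n}.
\]
There are at least $L$ positions in the sum, and each satisfies $\Delta_{B^\circ}\leq\Delta_{p+Q}\leq2\pi_{p+Q}+|\Tr H_{(p)}|$. So $\Delta_{B^\circ}$ obeys the same bound. Using this for all $B'\sim B$, we get
\begin{equation}\label{eq:E}
\|E\|^2\lesssim\sum_{B'\sim B}\Big(\mu_{B'}\log n+\frac{D_{B'}}{\log^5n}\Big).
\end{equation}

We next bound $\tau_B=\|(xv^*+vx^*)_{B^\circ}\|_*$. Let $\phi=\Re(\overline{\hat x}\hat v)$. We have $2\phi^2=|\hat x|^2|\hat v|^2+\Re(\overline{\hat x}^{\,2}\hat v^2)$. If $\scal{x_{(p)}}{v_{(p)}}=\alpha_p+i\beta_p$, Lemma \ref{lem:moments} and the bound $\|v\|\lesssim D_B$ give
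\[
2[c_p\phi^2]_B=\frac1L\sum_p\big(\|v_{(p)}\|^2+3c_p\alpha_p^2-c_p\beta_p^2\big)+O\Big(\frac{D_B^2}{\log^5n}\Big).
\]
The matrix $xv^*+vx^*$ does not change if we add an element of $i\R x$ to $v$. Thus
\[
\tau_B^2\lesssim\dist(v_{(p)},i\R x_{(p)})^2=\|v_{(p)}\|^2-c_p\beta_p^2
\]
for each $p$, and $\tau_B^2\lesssim[\phi^2]_B+D_B^2/\log^5n$. We split $[\phi^2]_B$ according to whether $|\hat v|>\|v\|\log^3n$. By Lemma \ref{lem:spread},
\[
\tau_B^2\lesssim D_B\,[\,|\phi|\,]_B\log^{7/2}n+\frac{D_B^2}{\log n},\qquad\text{hence}\qquad\tau_B\lesssim[\,|\phi|\,]_B\log^4n+\frac{D_B}{\sqrt{\log n}}.
\]

Since $\hat H=2\phi+|\hat E|^2$, we have $[\,|\phi|\,]_B\lesssim\mu_B+\|E\|^2$. Together with \eqref{eq:E}, this yields
\[
\delta_B\leq\tau_B+\|E\|^2\lesssim\sum_{B'\sim B}\Big(\mu_{B'}\log^5n+\frac{D_{B'}}{\sqrt{\log n}}\Big).
\]
We apply $\psi$, sum over $B$ and use \eqref{eq:mu}:
\[
\sum_B\psi(\delta_B)\lesssim\ell_0(X)\log^{10}n+\frac1{\sqrt{\log n}}\sum_B\psi(\delta_B).
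\]
For large $n$, the last term is absorbed by the left-hand side. \qed

\section{Alternating projections with one mode}\label{s:one}

With one mode, the phase error can wind around the torus, like the twisted states of a ring of oscillators \citep{wsg}. The algorithm cannot undo this winding.

\begin{thm}\label{thm:one}
There exists $C=C(d,\Lambda)$ such that the following holds. Let $(A,x)$ be $K$-stable, $b=|Ax|$, $r=1$ and $0<h\leq1$. If $J_1\geq CK\prod_{j\geq2}J_j$, there is a non-empty open set of starting points for which
\[
\forall t\geq0,\qquad\inf_{\theta\in\R}\|X^t-e^{i\theta}x\|\geq\Lambda^{-1/2}.
\]
\end{thm}

\begin{proof}
Let $B_1,\dots,B_{J_1}$ be a cycle of consecutive blocks in the first direction, and set $z_j=\scal{x_{B_j}}{X_{B_j}}/\|x\|_{B_j}^2$. Let $\mathcal O=\{X\in\C^G:\ell_0(X)<c/K\}$, where $c<1$ is a small constant. On $\mathcal O$, every cell satisfies $\Delta_{B^\circ}\leq3\sqrt c$. Two consecutive blocks lie in a common cell, so $z_j$ and $z_{j+1}$ are within $1/4$ of the same point of the unit circle. The closed polygon with vertices $z_j$ therefore avoids $0$, and its winding number is locally constant on $\mathcal O$.

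By \eqref{eq:descent}, if $X^t\in\mathcal O$, the whole segment $[X^t,X^{t+1}]$ lies in $\mathcal O$. The iteration thus preserves the winding number.

Now let $X_k=e^{2\pi ik_1/(aJ_1)}x_k$. On each $B^+$, this vector is within $O(1/J_1)$ of a unimodular multiple of $x$. Hence $\ell_0(X)\lesssim J_1^{-1}\prod_{j\geq2}J_j$. If $C$ is large, $X$ belongs to $\mathcal O$ and has winding number $1$, and so do all nearby vectors. On the other hand, if $\|X'-e^{i\theta}x\|<\Lambda^{-1/2}$, then $|z_j-e^{i\theta}|<1$ for all $j$, and the winding number of $X'$ is $0$.
\end{proof}

In model (G), $K$ stays bounded when $m_0$ grows. No amount of oversampling therefore removes these traps, whereas a bounded number of modes does.

\appendix

\section{Technical proofs for Section \ref{s:several}}

\subsection{Proof of Lemma \ref{lem:structure}}\label{ss:structure}

Write $X_U=x_Uz+R$, where the columns of $R$ are orthogonal to $x_U$. Then $\pi_U=\|R\|^2$ and $\|x\|_U^2(|z|^2-1)=\Tr H_U-\pi_U$. As $(|z|-1)^2\leq|\,|z|^2-1|$,
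\[
\Delta_U=\pi_U+\|x\|_U^2(|z|-1)^2\leq2\pi_U+|\Tr H_U|.
\]
Both $\pi_U$ and $|\Tr H_U|$ are at most $\|H_U\|_*$.

For $B'\sim B$, the cells $B'^\circ$ and $B^\circ$ share a block. By \eqref{eq:local}, the squared distance between their minimizers is $O(\Delta_{B^\circ}+\Delta_{B'^\circ})$. Using the minimizer of $B^\circ$ on all of $B^+$ gives the bound on $\|E\|^2=\Delta_{B^+}$.

The formula for $H$ follows by expanding $H_{kl}=\scal{X_l}{X_k}-x_k\overline{x_l}$. On each cell $U=B'^\circ$ with $B'\sim B$, it gives
\[
\sqrt2\,\|x\|_U\dist(v_U,i\R x_U)\leq\|(xv^*+vx^*)_U\|\leq\delta_{B'}+\|E\|^2\lesssim D_B.
\]
So $\|v-i\theta_Ux\|_U\lesssim D_B$ for some real $\theta_U$. Comparing on shared blocks shows that these numbers agree up to $O(D_B)$. Hence $\|v-i\theta x\|_{B^+}\lesssim D_B$ for a single $\theta$.

The vector $w_B$ maximizes $\Re\scal{w}{\sum_{k\in B^+}\overline{x_k}X_k}$ on the unit sphere, so $\scal{x_{B^+}}{v}$ is real. This forces $|\theta|\lesssim D_B$, and therefore $\|v\|\lesssim D_B$. We also have $\|v\|^2\leq\|E\|^2\lesssim D_B$, so $\|v\|^2\lesssim\psi(D_B)$. Finally, $\|H_{B^+}\|_*\leq2\|x\|_{B^+}\|v\|+\|E\|^2\lesssim D_B$. \qed

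\subsection{Proof of Lemma \ref{lem:avoid}}\label{ss:avoid}

Let $T_h=(1-h)I+hT$. By Proposition \ref{prop:basic}, $\|T_h(Y)-T_h(Y')\|\geq(1-h)\|Y-Y'\|$. So $T_h$ is injective, its inverse is Lipschitz, and the preimage of a null set is null. In particular, almost every orbit stays in $\cU$.

Such an orbit is bounded, since $\|T(Y)\|\leq\|b\|$. By \eqref{eq:descent},
\[
f(Y^{t+1})\leq f(Y^t)-\tfrac h2\|\nabla f(Y^t)\|^2.
\]
Let $f_\infty=\lim f(Y^t)$ and $u_t=f(Y^t)-f_\infty$. If some $u_t$ vanishes, the orbit is eventually constant. Otherwise we use the {\L}ojasiewicz inequality of \citet{kurdyka}: a positive, differentiable, semialgebraic function $F$ on a bounded open set satisfies $\|\nabla F\|\geq cF^\alpha$ wherever $F$ is small enough, for some $c>0$ and $0<\alpha<1$. No regularity at the boundary is required. We apply it to $f-f_\infty$ on the intersection of $\cU\cap\{f>f_\infty\}$ with a large ball. For large $t$,
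\[
u_t^{1-\alpha}-u_{t+1}^{1-\alpha}\geq(1-\alpha)u_t^{-\alpha}\,\tfrac h2\|\nabla f(Y^t)\|^2\geq\tfrac{c(1-\alpha)}2\|Y^{t+1}-Y^t\|.
\]
The orbit has finite length, so it converges. If its limit is in $\cU$, it is a fixed point.

Call $Y$ \emph{bad} if $Y\notin\cU$, or if $Y\in\cU$ is a fixed point with $\lambda(Y)>1$. We claim that each bad point has a bounded neighborhood $V$ such that the set $\Sigma$ of points whose orbit stays in $V\cap\cU$ is null.

If $Y\in\cU$, then $T_h$ is a local diffeomorphism at $Y$, and its differential has an eigenvalue larger than $1$. By the center-stable manifold theorem \citep[Theorem III.7]{shub}, the orbits that stay near $Y$ lie in a submanifold of positive codimension.

If $Y\notin\cU$, the last claim of Proposition \ref{prop:basic} shows that $\lambda(Y')\to\infty$ as $Y'\to Y$ in $\cU$. All eigenvalues of $DT_h$ are at least $1-h$, so we can choose $V$ such that $\det DT_h\geq2$ on $V\cap\cU$. As $T_h$ is injective and maps $\Sigma$ into itself, $2\,\mathrm{vol}(\Sigma)\leq\mathrm{vol}(\Sigma)<\infty$. This proves the claim.

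Countably many of these neighborhoods cover the bad points. An orbit in $\cU$ that converges to a bad point eventually enters one of the corresponding null sets. Its starting point thus lies in a countable union of null sets. \qed

\subsection{Proof of Theorem \ref{thm:time}}\label{ss:time}

Let $\nu=2nr=\dim\cH$ and $Z^t=Y^t+\sigma\xi^t$. Almost surely $Z^t\in\cU$, and $\|Y^t\|\leq N$ for all $t$. We write $\mathrm{poly}$ for a quantity bounded by an absolute power of $N$, independent of $\sigma$. Applying \eqref{eq:descent} twice gives
\begin{equation}\label{eq:drift}
\E f(Y^{t+1})\leq\E f(Y^t)+\tfrac12\nu\sigma^2-\tfrac12\E\|\nabla f(Z^t)\|^2.
\end{equation}
We show that, if the iteration starts at a point $Y$ with $\|Y\|\leq N$ and $f(Y)>2\eta^2+\epsilon$, there is an integer $j=j(Y)\leq\mathrm{poly}$ such that
\begin{equation}\label{eq:goal}
\E\|\nabla f(Z^j)\|^2\geq(\nu(j+1)+2)\sigma^2.
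\end{equation}
By \eqref{eq:drift}, a round of $j+1$ steps then decreases $f$ by at least $\sigma^2$ in expectation. We repeat such rounds until one ends with $f\leq2\eta^2+\epsilon$. Since $f\geq0$, the expected number of rounds is at most $f(Y^0)/\sigma^2$, which proves the theorem.

\emph{Case 1: $|Y_i|\leq N^{-5}$ for some $i$ with $b_i>0$.} The map $T$ is bounded, and smooth outside finitely many subspaces of codimension $2r\geq2$. Its derivative is locally integrable. Gaussian integration by parts therefore gives
\[
-\E\,\Re\scal{\xi^0}{\nabla f(Z^0)}=\sigma\big(\E\Tr DT(Z^0)-\nu\big).
\]
We have $\Tr DT(Z^0)\geq1/(N|Z^0_i|)$ and $\E|Z^0_i|\leq2N^{-5}$. By Jensen's inequality, the right-hand side is at least $\sigma(N^4/2-N)\geq\sigma N^2$. Hence $\E\|\nabla f(Z^0)\|^2\geq\sigma^2N^4/\nu$, and \eqref{eq:goal} holds with $j=0$.

Outside this case, the second and third derivatives of $f$ are bounded by $\mathrm{poly}$ on the ball of radius $N^{-5}/2$ around $Y$.

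\emph{Case 2: $\|\nabla f(Y)\|\geq R\sigma$, where $R$ is a large enough power of $N$.} With probability at least $3/4$, we have $\|\xi^0\|\leq2\sqrt\nu$, and then $\|\nabla f(Z^0)\|\geq R\sigma/2$. Again \eqref{eq:goal} holds with $j=0$.

\emph{Case 3: $\|\nabla f(Y)\|<R\sigma$.} If $C$ is large, Theorem \ref{thm:unstable} gives $\lambda(Y)\geq1+\gamma$, with $\gamma=\epsilon/(2N^2)$. Let $R'$ be a power of $N$, and let $j$ be the first integer such that $\lambda(Y)^j\geq R'$. Then $j\leq1+2\gamma^{-1}\log R'$ and $\lambda(Y)^j\leq\mathrm{poly}$. We choose $R'$ such that $(\gamma R')^2\geq32(\nu(j+1)+2)$.

Consider the linearized sequence
\[
V^0=\sigma\xi^0,\qquad V^{t+1}=-\nabla f(Y)+DT(Y)V^t+\sigma\xi^{t+1}.
\]
With probability at least $0.9$, we have $\|\xi^t\|\leq\mathrm{poly}$ for all $t\leq j$. On this event, $\|V^t\|\leq\sigma\,\mathrm{poly}$. If $C$ is large, Taylor's formula and induction give $\|Z^t-Y-V^t\|\leq\sigma^2\mathrm{poly}$ for $t\leq j$. Therefore
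\[
\big\|\nabla f(Z^j)-\big(\nabla f(Y)+(I-DT(Y))V^j\big)\big\|\leq\sigma^2\mathrm{poly}\leq\gamma R'\sigma/4.
\]
Along a top eigenvector of $DT(Y)$, the vector in parentheses is a real Gaussian variable. The contribution of $\xi^0$ alone shows that its standard deviation is at least $\gamma R'\sigma$. Its modulus thus exceeds $\gamma R'\sigma/2$ with probability at least $0.6$. Hence $\|\nabla f(Z^j)\|\geq\gamma R'\sigma/4$ with probability at least $1/2$, which implies \eqref{eq:goal}. \qed

\section{Technical proofs for Section \ref{s:models}}

Let $S=|Q|$. We have $L\leq S\leq n$ and $|x_k|\lesssim S^{-1/2}$. We fix a block $B$, and sums over $p$ run over the $O(L)$ points of $\cP\cap B$. We say that a bound holds \emph{with high probability} if its failure probability can be made smaller than any fixed power of $1/n$ by increasing the implicit constant. Union bounds over blocks, positions, pixels and frequencies preserve this property.

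We use the following inequality of \citet{tropp}. For fixed $n_1\times n_2$ matrices $F_q$ and independent random signs $\varepsilon_q$,
\begin{equation}\label{eq:tropp}
\mathbb P\Big(\op{\textstyle\sum_q\varepsilon_qF_q}\geq u\Big)\leq(n_1+n_2)e^{-u^2/(2\varsigma^2)},
\end{equation}
where $\varsigma^2=\max\big(\op{\sum_qF_qF_q^*},\op{\sum_qF_q^*F_q}\big)$. We denote by $I_p:\C^Q\to\C^G$ the isometry that sends $e_q$ to $e_{p+q}$.

\subsection{Proof of Lemma \ref{lem:moments}}\label{ss:moments}

The dependence between the shifts of the probe is handled by the next lemma.

\begin{lem}\label{lem:bilinear}
Let $C_p$ be fixed $Q\times Q$ matrices with $\op{C_p}\leq1$, whose entries have modulus at most $S^{-1/2}$. Let the variables $\xi_q,\xi'_q$, for $q\in Q$, be independent, symmetric and of modulus at most $1$. With high probability,
\[
\op{\textstyle\sum_pI_p\Diag(\xi)C_p\Diag(\xi')I_p^*}\lesssim L^{3/4}\log n.
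\]
\end{lem}

\begin{proof}
Let $\rho_{p,q}^*$ be the row of index $q$ of $C_p\Diag(\xi')I_p^*$. Our matrix is $\sum_q\xi_qF_q$, with $F_q=\sum_pe_{p+q}\rho_{p,q}^*$. First, $\sum_qF_q^*F_q=\sum_p\sum_q\rho_{p,q}\rho_{p,q}^*$ has norm $O(L)$. Second,
\[
\sum_qF_qF_q^*=\sum_{p,p'}\sum_q\scal{\rho_{p,q}}{\rho_{p',q}}\,e_{p+q}e_{p'+q}^*.
\]
The scalar product is at most $1$ if $p=p'$. If $p\neq p'$, it has the form $\sum_{q'}\alpha_{q'}\xi'_{q'}\overline{\xi'_{q'+p-p'}}$, with at most $S$ terms and $|\alpha_{q'}|\leq1/S$. These terms are martingale differences when $\xi'$ is revealed in lexicographic order. By Azuma's inequality, their sum is $O(\sqrt{\log n/S})$ with high probability.

Each pair $(p,p')$ contributes at most one term to a given row of $\sum_qF_qF_q^*$. The norm of this Hermitian matrix is therefore $O(L+L^2\sqrt{\log n/S})=O(L^{3/2}\sqrt{\log n})$. We multiply the $\xi_q$ by independent signs, which preserves their law, and apply \eqref{eq:tropp} conditionally on $\xi$ and $\xi'$.
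\end{proof}

We now prove Lemma \ref{lem:moments}. The averages over $\omega$ of $|\hat x|^2\hat M$ and $\overline{\hat x}^{\,2}\hat v^2$ are sums, over the quadruples of $Q$ such that $q_1+q_3=q_2+q_4$, of $g_{q_1}\overline{g_{q_2}}g_{q_3}\overline{g_{q_4}}$ multiplied respectively by
\[
M_{p+q_1,p+q_2}\,x_{p+q_3}\overline{x_{p+q_4}}\qquad\text{and}\qquad v_{p+q_1}v_{p+q_3}\,\overline{x_{p+q_2}}\,\overline{x_{p+q_4}}.
\]
We call \emph{outer} the two indices carried by $M$ or $v$, and \emph{inner} the other two.

The quadruples with $\{q_1,q_3\}=\{q_2,q_4\}$ give deterministic terms. They produce the main terms of \eqref{eq:mom1} and \eqref{eq:mom2}, up to $O(\|M\|_*/S)$ and $O(\|v\|^2/S)$. The other quadruples are of three types: all indices are distinct, or the only equality is $q_1=q_3$, or the only equality is $q_2=q_4$. After multiplication by $c_p$ and summation over $p$, each type gives the pairing of $M$, or of $vv^T$, with a random matrix $F$ indexed by $B^+$. As $L\geq\log^{28}n$, it is enough to show that, with high probability,
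\begin{equation}\label{eq:F}
\op{F}\lesssim L^{3/4}\log^2n.
\end{equation}

Suppose first that the outer indices coincide, which happens for $q_1=q_3$ in \eqref{eq:mom2}. Then $F$ is diagonal. For fixed $p$ and $q_1$, the pairs $\{q_2,q_4\}$ are disjoint, and they give independent centered terms of size $O(1/S)$. Hoeffding's inequality yields $\op F\lesssim L\sqrt{\log n/S}$, which implies \eqref{eq:F}.

In the remaining cases, let $j\in\{3,4\}$ be the number of distinct indices. Give each point of $Q$ an independent uniform color in $\{1,\dots,j\}$. For a coloring $\chi$, let $F^\chi$ keep the terms whose distinct indices have colors $1,\dots,j$, in this order. Then $F=j^j\,\E_\chi F^\chi$, and
\[
F^\chi=\sum_pI_p\Diag(\xi)C_p\Diag(\xi')I_p^*.
\]
Here $\xi_q$ is a fixed power $g_q^{\pm1}$ or $g_q^{\pm2}$ on the color of the first outer index, and is $0$ elsewhere. The vector $\xi'$ is defined in the same way from the second outer index. The matrices $C_p$ involve only the values of $g$ on the other colors, so they are independent of $(\xi,\xi')$.

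If $j=3$, the outer indices determine the quadruple. The entries of $C_p$ are then $O(1/S)$, and $\op{C_p}\lesssim1$.

If $j=4$, each entry of $C_p$ is a sum of at most $S$ independent centered terms of size $O(1/S)$. It is thus $O(\sqrt{\log n/S})$ with high probability. Moreover,
\[
C_p(q,q')=c_p\avg_\omega\phi_p(\omega)e^{-i\omega\cdot(q\mp q')},
\]
where $\phi_p$ is a product of two partial sums of $\hat x(p,\omega)$ or of its conjugate. By Hoeffding's inequality, $\op{C_p}\leq c_p\max|\phi_p|\lesssim\log n$ with high probability.

In both cases, Lemma \ref{lem:bilinear} shows that $F^\chi$ satisfies \eqref{eq:F} with high probability, for each fixed $\chi$. We always have $\op{F^\chi}\lesssim n^2$. The excess of $\op{F^\chi}$ over the bound \eqref{eq:F} therefore has an expectation smaller than any fixed power of $1/n$. Averaging over $\chi$ and applying Markov's inequality proves \eqref{eq:F} for $F$. \qed

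\subsection{Proof of Lemma \ref{lem:spread}}\label{ss:spread}

The bound on $\hat x$ is Hoeffding's inequality. For the second claim, we follow the treatment of Gabor matrices by \citet{kmr}. Their Theorem 3.1, combined with Dudley's bound, gives the following. For a set $\mathcal V$ of matrices, a vector $\varepsilon$ of independent signs and $u\geq1$, with probability at least $1-2e^{-u}$,
\begin{equation}\label{eq:kmr}
\sup_{V\in\mathcal V}\|V\varepsilon\|\lesssim\sup_{\mathcal V}\|V\|+\sqrt u\,\sup_{\mathcal V}\op V+\int_0^\infty\sqrt{\log\mathcal N(\theta)}\,d\theta,
\end{equation}
where $\mathcal N(\theta)$ is the covering number of $\mathcal V$ in operator norm.

By Parseval's identity, at most $k=\lfloor\Lambda L|\Omega|/\log^6n\rfloor$ pairs $(p,\omega)$ satisfy $|\hat v|>\|v\|\log^3n$. For a unit vector $z$ indexed by the pairs $(p,\omega)$, with at most $k$ non-zero entries, we set
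\[
V_z=\sum_{p,\omega}z_{p,\omega}\,I_p\Diag\big((e^{-i\omega\cdot q})_{q\in Q}\big).
\]
Since $\sum z_{p,\omega}\hat v(p,\omega)=v^TV_zg$, the sum of $|\hat v|^2$ over any $k$ pairs is at most $\|v\|^2\sup_z\|V_zg\|^2$.

Different positions occupy different entries of $V_z$, so $\|V_z\|^2\leq|\Omega|$ by Parseval's identity. We also have $\op{V_z}\leq\|z\|_1\leq\sqrt k$. For $\theta\leq1$, a volume bound on each support gives $\log\mathcal N(\theta)\lesssim k\log(n/\theta)$.

For $1\leq\theta\leq2\sqrt k$, we use Maurey's argument. The vector $z$ is a convex combination of $0$ and of the vectors $\pm\sqrt{2k}\,e_{p,\omega}$ and $\pm i\sqrt{2k}\,e_{p,\omega}$. Let $z'$ be the average of $l$ independent samples from this combination. Symmetrization and \eqref{eq:tropp} give $\E\op{V_z-V_{z'}}\lesssim\sqrt{k\log n/l}$. There are $n^{O(l)}$ possible values of $z'$, so $\log\mathcal N(\theta)\lesssim k\theta^{-2}\log^2n$.

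The integral in \eqref{eq:kmr} is therefore $O(\sqrt k\log^2n)$. The probe has the same law as $\Diag(g)\varepsilon$, and $\Diag(g)$ is unitary. We can thus apply \eqref{eq:kmr} to the matrices $V_z\Diag(g)$, conditionally on $g$. With high probability, $\sup_z\|V_zg\|^2\lesssim|\Omega|+k\log^4n$. Dividing by $L|\Omega|$, we obtain
\[
\big[\,|\hat v|^2\,1_{|\hat v|>\|v\|\log^3n}\big]_B\lesssim\Big(\frac1L+\frac1{\log^2n}\Big)\|v\|^2,
\]
which is the desired bound. \qed

\end{document}
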